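\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qu}[thm]{Question}
\newcommand{\sm}{\setminus}

\title[Contagious sets in strongly connected digraphs]{Sharp bounds for contagious sets in strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $\rho\in(0,1]$, and let an infection spread through a digraph $D$ by passing to any vertex which has at least a $\rho$-proportion of its in-neighbours infected. Write $h_\rho(D)$ for the least number of initially infected vertices needed to infect all of $D$. Chang and Lyuu proved that $h_\rho(D)=O(\lceil\rho n\rceil)$ when $D$ is strongly connected and has $n$ vertices. We find the optimal constant in their theorem: either $h_\rho(D)=1$ or $h_\rho(D)<2\rho n$, and the constant $2$ cannot be lowered even if $n$ is arbitrarily large in terms of $\rho$.

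Our main result is an exact bound for all sufficiently small $\rho$. If $d=\lfloor1/\rho\rfloor+1$ and $g$ is the least positive integer with $\binom{g+1}{2}\geq d$, then $h_\rho(D)\leq\max\{2,2n/(d+g)\}$, and equality is attained whenever $d+g$ divides $n$. We also obtain the corresponding exact bound for $r$-neighbour bootstrap percolation in strongly connected digraphs of large minimum in-degree.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that each member of a network watches some of the others, and adopts a new behaviour once a fixed proportion of those it watches have done so. We ask how many members must be persuaded at the outset, in the worst case, for the behaviour to reach everyone. Watching need not be mutual, so we model the network by a directed graph.

Threshold rules of this kind go back to Granovetter~\cite{Gr}, and proportional thresholds arise as best responses in coordination games~\cite{Mo}. If a fixed number $r$ takes the place of a fixed proportion, then we obtain \emph{$r$-neighbour bootstrap percolation}, which originates in work of Chalupa, Leath and Reich~\cite{CLR}. The algorithmic problem of choosing good initial sets has been widely studied, notably by Kempe, Kleinberg and Tardos~\cite{KKT}.

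We use the following definitions. Digraphs are finite, have at least two vertices, and have no loops or parallel arcs, but they may contain both of the arcs $uv$ and $vu$. An undirected graph is regarded as a digraph by replacing each edge with two opposite arcs. We write $N(v)$ for the set of in-neighbours of $v$, and $\deg(v):=|N(v)|$. Let $D$ be a digraph with vertex set $V$, and let $t:V\to\{1,2,\dots\}$ assign a \emph{threshold} to each vertex. Given $A\subseteq V$, put $A_0:=A$ and
\[
A_{i+1}:=A_i\cup\{v\in V:|N(v)\cap A_i|\geq t(v)\}.
\]
We say that $A$ \emph{infects} every vertex and every subset of $H(A):=\bigcup_i A_i$. Call $S\subseteq V$ \emph{closed} if $|N(v)\cap S|<t(v)$ for every $v\notin S$; then $H(A)$ is the smallest closed set containing $A$. The set $A$ is \emph{contagious} if $H(A)=V$, and $h_t(D)$ denotes the minimum size of a contagious set. (Contagious sets are also known as perfect target sets and as irreversible dynamic monopolies.) We write $h_\rho(D)$ when $t(v)=\lceil\rho\deg(v)\rceil$ with $\rho\in(0,1]$, and $h_r(D)$ when every threshold is equal to the integer $r\geq2$.

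The basic upper bound is due to Ackerman, Ben-Zwi and Wolfovitz~\cite{ABW}, who showed that
\begin{equation}\label{eq:ABW}
h_t(D)\leq\sum_{v\in V}\frac{t(v)}{\deg(v)+1}.
\end{equation}
For constant thresholds in graphs this was found independently by Reichman~\cite{Re}, and the graphs attaining it were characterised by Ehard and Rautenbach~\cite{ER}. Further bounds for digraphs, in particular for majority thresholds, were given by Khoshkhah, Soltani and Zaker~\cite{KSZ}.

For proportional thresholds, the right hand side of~\eqref{eq:ABW} can be close to $n/2$ however small $\rho$ is, where $n=|V|$, because thresholds are rounded up at vertices of low degree. Chang~\cite{Ch} showed that connectivity removes this problem: every connected graph $G$ has $h_\rho(G)\leq\max\{1,5.83\rho n\}$. Chang and Lyuu~\cite{CL} reduced the constant to $4.92$, and proved that more generally
\begin{equation}\label{eq:CL}
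h_\rho(D)=O(\lceil\rho n\rceil)\quad\text{for every strongly connected digraph $D$.}
\end{equation}
Gentner and Rautenbach~\cite{GR} asked for the best constant in the bounds of Chang and of Chang and Lyuu. They obtained $2+\varepsilon$ for graphs of girth at least five and small $\rho$, and remarked that this result can be extended to strongly connected digraphs. For graphs the question was answered by Garbe, McDowell and Mycroft~\cite{GMM}, who proved that every connected graph $G$ has
\begin{equation}\label{eq:GMM}
h_\rho(G)=1\quad\text{or}\quad h_\rho(G)<2\rho n.
\end{equation}
More recently, Choi and McDevitt~\cite{CM} found the exact maximum of $h_\rho$ over trees of each order.

To our knowledge the best constant in the directed theorem~\eqref{eq:CL} has remained open. The proof of~\eqref{eq:GMM} depends on the symmetry of adjacency, both to pass to components after deleting an infected set and to count the edges between vertices of low and high degree. Our first theorem determines the constant.

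\begin{thm}\label{thm:all}
Let $\rho\in(0,1]$ and let $D$ be a strongly connected digraph of order $n$. Then $h_\rho(D)=1$ or $h_\rho(D)<2\rho n$. If $\rho\leq1/2$, then moreover
\[
h_\rho(D)\leq\max\left\{1,\ \frac{2n}{\lfloor1/\rho\rfloor+2}\right\}.
\]
\end{thm}

For each $\rho\leq1/2$, the complete digraph of order $\lfloor1/\rho\rfloor+2$ attains the second bound. This example is small, however, and joining copies of it in a cycle saves one initial vertex in all copies but one. The harder question is therefore what happens in large digraphs, and our main theorem answers it exactly when $\rho$ is small. For integers $d\geq r\geq2$, define
\begin{equation}\label{eq:m}
g(r,d):=\min\left\{g\geq1:\binom{g+1}{2}\geq d-r+2\right\},\qquad m(r,d):=d+g(r,d).
\end{equation}
For fixed $r$ we have $m(r,d)=d+\sqrt{2d}+O(1)$.

\begin{thm}\label{thm:main}
There exists $\rho_0>0$ such that the following holds for all $\rho\in(0,\rho_0)$, with $m:=m(2,\lfloor1/\rho\rfloor+1)$. Every strongly connected digraph $D$ of order $n$ has
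\[
h_\rho(D)\leq\max\{2,\ 2n/m\}.
\]
\end{thm}

The same argument applies to constant thresholds. If $D$ has minimum in-degree $d$, then~\eqref{eq:ABW} gives $h_r(D)\leq rn/(d+1)$, with equality for disjoint unions of complete digraphs. Our last theorem shows precisely how much is gained from strong connectivity.

\begin{thm}\label{thm:const}
For every $r\geq2$ there exists $d_0$ such that the following holds for all $d\geq d_0$. Every strongly connected digraph $D$ of order $n$ and minimum in-degree at least $d$ has
\[
h_r(D)\leq\max\{r,\ rn/m(r,d)\}.
\]
\end{thm}

Both theorems are best possible. In the construction below, each clique can be entered only along a path, and any $r-1$ vertices of the clique leave the infection stuck somewhere on that path.

\begin{obs}\label{obs:lower}
Let $d\geq r\geq2$ and $m:=m(r,d)$. For every $n\geq m$ there is a strongly connected digraph $D$ of order $n$ and minimum in-degree at least $d$ with $h_r(D)\geq r\lfloor n/m\rfloor$.
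\end{obs}

\begin{proof}
Let $q:=\lfloor n/m\rfloor$ and $g:=g(r,d)$. If $q=1$, take the complete digraph. So assume that $q\geq2$.

For $\ell\geq g$ we define a \emph{gadget} with $d+\ell$ vertices. It consists of a complete digraph on a set $K$ of $d$ vertices, together with vertices $x_1,\dots,x_\ell$. By~\eqref{eq:m} we can choose disjoint sets $M_1,\dots,M_\ell\subseteq K$ with $|M_i|\leq\ell-i+1$ whose union has exactly $d-r+2$ elements. The remaining arcs of the gadget are
\begin{enumerate}[label=(\alph*)]
\item $x_ix_{i+1}$ for $1\leq i<\ell$, and $x_jx_i$ for $1\leq i<j\leq\ell$;
\item $ux_i$ for $1\leq i\leq\ell$ and $u\in K\sm M_i$;
\item $x_\ell u$ for $u\in K$.
\end{enumerate}
Arrange $q$ disjoint gadgets in a cycle, one with $\ell=g+n-qm$ and the others with $\ell=g$. Form $D$ by adding an arc from the vertex $x_\ell$ of each gadget to the vertex $x_1$ of the next. In each gadget, $x_1$ reaches every vertex and every vertex reaches $x_\ell$, so $D$ is strongly connected. The vertices of $K$ have in-degree $d$, and $\deg(x_i)=(d-|M_i|)+(\ell-i)+1\geq d$.

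Suppose that a contagious set $A$ has at most $r-1$ vertices in some gadget. Let $\tau$ be the first step at which a vertex of $K\sm A$ becomes infected. All in-neighbours of this vertex lie in $K\cup\{x_\ell\}$. Hence $A$ has exactly $r-1$ vertices in $K$ and none on the path, and $x_\ell$ is infected before step $\tau$. Only $r-2$ vertices of $K$ avoid all the sets $M_i$, so $A$ meets some $M_i$.

Let $x_s$ be a vertex infected earliest among $x_i,\dots,x_\ell$; this happens before step $\tau$. If $s>i$, then its previously infected in-neighbours all lie in $A\cap K$. If $s=i$, then they consist of at most $r-2$ vertices of $A\cap K$ and possibly the predecessor of $x_i$ on the path, or in the previous gadget if $i=1$. In both cases there are fewer than $r$ of them, a contradiction. So every contagious set has at least $r$ vertices in each gadget.
\end{proof}

If $r=2$ and $d=\lfloor1/\rho\rfloor+1$, then every vertex of this digraph has $\lceil\rho\deg(v)\rceil\geq2$, so $h_\rho(D)\geq h_2(D)$. Let $f_\rho(n)$ be the maximum of $h_\rho(D)$ over strongly connected digraphs of order $n$. For $\rho<\rho_0$ and $n\geq m$, Theorem~\ref{thm:main} and Observation~\ref{obs:lower} give
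\begin{equation}\label{eq:f}
2\lfloor n/m\rfloor\leq f_\rho(n)\leq\lfloor2n/m\rfloor.
\end{equation}
The two sides differ by at most one, and they agree whenever the remainder of $n$ modulo $m$ is less than $m/2$. In particular
\[
\lim_{n\to\infty}\frac{f_\rho(n)}{n}=\frac2m=2\rho-2\sqrt2\,\rho^{3/2}+O(\rho^2),
\]
so the constant $2$ in Theorem~\ref{thm:all} is needed even for arbitrarily large digraphs.

We prove the three theorems in Section~\ref{sec:proofs}. In Section~\ref{sec:remarks} we discuss their hypotheses and pose two questions. Throughout, $V$ is the vertex set of the digraph under consideration.

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:all}}

The loss in~\eqref{eq:ABW} comes mainly from the vertices of threshold one, and our plan is to remove these at no cost. Each such vertex $v$ is infected by a single vertex $w$ of larger threshold. We give $v$ the threshold and the in-neighbours of $w$, while keeping its old in-neighbours so as to preserve strong connectivity. Treating the vertices of threshold one separately is an idea of Chang~\cite{Ch}, and the vertex $w$ is found by a shortest path as in~\cite{GR}. A different rewiring at these vertices, which likewise cannot help the infection, appears in~\cite{GMM}.

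\begin{prop}\label{prop:rewire}
Let $D$ be a strongly connected digraph with thresholds $t$, and suppose that $W:=\{w\in V:t(w)\geq2\}$ is non-empty. Then there is a strongly connected digraph $D'$ on $V$, with thresholds $t'$, such that
\begin{enumerate}[label=(\roman*)]
\item for each $v\in V$ there is $w\in W$ with $t'(v)=t(w)$ and $\deg_{D'}(v)\geq\deg_D(w)$;
\item $h_t(D)\leq h_{t'}(D')$.
\end{enumerate}
\end{prop}

\begin{proof}
Vertices of $W$ keep their thresholds and in-neighbourhoods. For $v\notin W$, take a shortest directed path from $W$ to $v$, and let $w=w(v)$ be its first vertex. The other vertices of the path have threshold one, so $\{w\}$ infects $v$ in $D$. Set
\[
t'(v):=t(w)\qquad\text{and}\qquad N_{D'}(v):=\bigl(N_D(v)\cup N_D(w)\cup\{w\}\bigr)\sm\{v\}.
\]
Then (i) holds, and $D'$ is strongly connected since it contains $D$.

For (ii), we check that a set $S$ which is closed in $(D,t)$ is also closed in $(D',t')$. Let $v\notin S$. There is nothing to check if $v\in W$, so suppose that $t(v)=1$ and let $w=w(v)$. As $S$ is closed, it contains no vertex of $N_D(v)$. Nor does it contain $w$, because $\{w\}$ infects $v$. Therefore
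\[
|N_{D'}(v)\cap S|\leq|N_D(w)\cap S|<t(w)=t'(v),
\]
as required. It follows that every set which is contagious for $(D',t')$ is contagious for $(D,t)$.
\end{proof}

We also recall the proof of~\eqref{eq:ABW} from~\cite{ABW}, as we shall refine it later. Order $V$ uniformly at random, and let $A$ consist of those vertices $v$ which are preceded by fewer than $t(v)$ of their in-neighbours. Induction along the order shows that $A$ is contagious. A vertex $v$ lies in $A$ exactly when it is among the first $t(v)$ elements of $N(v)\cup\{v\}$, which has probability at most $t(v)/(\deg(v)+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The statement is trivial for $\rho>1/2$, so let $\rho\leq1/2$ and $k:=\lfloor1/\rho\rfloor\geq2$. Since $k+2>1/\rho$, it suffices to prove the second bound. If every threshold is one, then any single vertex is contagious. Otherwise apply Proposition~\ref{prop:rewire}. A vertex $w$ with $\lceil\rho\deg_D(w)\rceil=s\geq2$ has $\deg_D(w)>(s-1)/\rho\geq(s-1)k$. So every vertex $v$ of $D'$ satisfies
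\begin{equation}\label{eq:rewired}
t'(v)\geq2\qquad\text{and}\qquad\deg_{D'}(v)\geq(t'(v)-1)k+1.
\end{equation}
For $s\geq2$ we have
\[
\frac{s}{(s-1)k+2}\leq\frac{2}{k+2},
\]
since this rearranges to $(s-2)(k-2)\geq0$. Applying~\eqref{eq:ABW} to $D'$ now gives $h_\rho(D)\leq h_{t'}(D')\leq2n/(k+2)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:const}}

We deduce both theorems from the following lemma.

\begin{lemma}\label{lem:main}
For every $r\geq2$ there exists $d_0$ such that the following holds for all $d\geq d_0$, with $m:=m(r,d)$. Let $D$ be a strongly connected digraph of order $n$ with thresholds $t$, in which every vertex $v$ is either
\begin{itemize}
\item \emph{ordinary}, meaning that $t(v)=r$ and $\deg(v)\geq d$, or
\item \emph{heavy}, meaning that $t(v)>r$ and $\deg(v)\geq t(v)m/r$.
\end{itemize}
Then $h_t(D)\leq\max\{r,rn/m\}$.
\end{lemma}

The argument for~\eqref{eq:ABW} charges about $r/d$ to each ordinary vertex, so we need to save a proportion of about $\sqrt{2/d}$. We first remove nearly complete subdigraphs, along with everything they infect, to form \emph{blocks}. We then scan the vertices in random order and, as in the random procedure of Chang and Lyuu~\cite{CL}, never pay for a vertex which is already infected. At an ordinary vertex outside the blocks this saves a constant proportion, which is more than enough. Each block costs at most $r$, which we can afford if it has at least $m$ vertices. For smaller blocks we show that the obstruction in Observation~\ref{obs:lower} cannot occur, so that with probability bounded away from zero the block costs at most $r-1$. This last step is where the exact value of $m$ enters.

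\begin{proof}[Proof of Lemma~\ref{lem:main}]
Write $g:=g(r,d)$, and set $c:=1/(32r^2)$ and $p:=e^{-4r/c}$. Since $g\leq\sqrt{2d}+1$, we may choose $d_0$ so that
\begin{equation}\label{eq:large}
d\geq64r^2,\qquad g\leq d/2\qquad\text{and}\qquad\frac{r-p/2}{d}\leq\frac rm.
\end{equation}
Note that every vertex $v$ has $\deg(v)\geq t(v)d/r$, and that a heavy vertex $v$ satisfies
\begin{equation}\label{eq:heavy}
\deg(v)-m\geq\frac{t(v)m}{r}-\frac{t(v)m}{r+1}\geq c\,t(v)\,d.
\end{equation}

A \emph{core} is a set $Q$ of exactly $d$ ordinary vertices, each of which has at least $d-d/(16r)$ in-neighbours in $Q$. A \emph{hub} of $Q$ is a vertex of $Q$ with at least $d-d/(4r)$ out-neighbours in $Q$.

\begin{claim}\label{clm:core}
Every core $Q$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each hub has at least $d/2$ hubs as in-neighbours and at least $d/2$ hubs as out-neighbours.
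\item Any $r$ hubs infect $Q$.
\end{enumerate}
\end{claim}

\begin{proof}
At most $d^2/(16r)$ pairs $(u,v)\in Q\times Q$ are not arcs, and each non-hub is the first entry of more than $d/(4r)$ of them. So at most $d/4$ vertices of $Q$ are not hubs. This gives (i), as $d-d/(4r)-d/4\geq d/2$.

Any $r$ hubs have at least $3d/4$ common out-neighbours in $Q$, and they infect all of these. Each vertex of $Q$ has at least $3d/4-d/(16r)\geq r$ in-neighbours among those common out-neighbours, which gives (ii).
\end{proof}

We now partition $V$. Begin with $U:=V$, and repeat the following while $U$ contains a core $Q$. Starting from $C:=Q$, add to $C$ any vertex $v\in U\sm C$ with at least $t(v)$ in-neighbours in $C$, until there are none. Call the resulting set $C$ a \emph{block}, call the hubs of $Q$ the \emph{hubs of $C$}, and delete $C$ from $U$. Let $R$ be the set $U$ which remains at the end. By construction and Claim~\ref{clm:core}(ii),
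\begin{enumerate}[label=(P\arabic*)]
\item each block has at least $d$ vertices, and is infected by any $r$ of its hubs;
\item each $v\in R$ has at most $t(v)-1$ in-neighbours in any one block;
\item $R$ contains no core.
\end{enumerate}
If $V$ is itself a block, then $h_t(D)\leq r$ by (P1). So we may assume that every block is a proper subset of $V$.

Next we build a contagious set $A$, which is initially empty. Choose an order of $V$ uniformly at random, and scan the vertices in this order.
\begin{itemize}
\item On reaching $v\in R$, add $v$ to $A$ unless $A$ already infects $v$.
\item On reaching the first vertex of a block $C$, add to $A$ a smallest subset of $C$ whose addition makes $A$ infect $C$.
\end{itemize}
The \emph{cost} of $v\in R$, or of a block $C$, is the number of vertices added at the corresponding step. At every stage, $A$ infects all the vertices scanned so far and all the blocks containing them. In particular the final set $A$ is contagious. It therefore suffices to show that each $v\in R$ has expected cost at most $r/m$, and that each block $C$ has expected cost at most $r|C|/m$.

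All our savings come from vertices which are infected early. Given $X\subseteq V$, we say that a vertex $z$ is \emph{fed from outside $X$} if either $z$ lies in a block which has at least $cd$ vertices outside $X$, or $z$ has at least $c\,t(z)\,d$ in-neighbours outside $X$.

\begin{claim}\label{clm:race}
Let $X\subseteq V$ with $1\leq|X|\leq2d$, and let $Z$ be a set of at most $r$ vertices, each fed from outside $X$. Then there is an event $\mathcal E$ of probability at least $p$, independent of the relative order of the vertices of $X$, on which $A$ already infects $Z$ when the scan first reaches $X$.
\end{claim}

\begin{proof}
For each $z\in Z$ there are an integer $s_z\geq1$ and a set $Y_z\subseteq V\sm X$, with $|Y_z|\geq cs_zd$, such that $A$ infects $z$ once $s_z$ vertices of $Y_z$ have been scanned. Indeed, if the first alternative in the definition holds, take $s_z=1$ and let $Y_z$ be the part of the block of $z$ outside $X$. Otherwise take $s_z=t(z)$ and $Y_z=N(z)\sm X$.

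Let $\mathcal E$ be the event that, for every $z\in Z$, at least $s_z$ vertices of $Y_z$ precede all of $X$. Permuting the vertices of $X$ among their positions does not affect $\mathcal E$, so $\mathcal E$ is independent of their relative order.

To bound its probability, we reveal the order from the beginning, performing $s_z$ rounds for each $z\in Z$ in turn. In a round for $z$, we do nothing if $s_z$ vertices of $Y_z$ have already been revealed. Otherwise we continue revealing until a new vertex of $X\cup Y_z$ appears, and the round \emph{fails} if this vertex is in $X$. If no round fails, then $\mathcal E$ holds.

Whenever a round for $z$ has to reveal anything, at least $|Y_z|-s_z\geq cs_zd/2$ vertices of $Y_z$ are unrevealed, since $cd\geq2$ by~\eqref{eq:large}. So, given any history without a failure, the round succeeds with probability at least
\[
\frac{cs_zd/2}{cs_zd/2+2d}=\Bigl(1+\frac{4}{cs_z}\Bigr)^{-1}\geq e^{-4/(cs_z)}.
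\]
Multiplying over all rounds gives $\mathbb P[\mathcal E]\geq e^{-4|Z|/c}\geq p$.
\end{proof}

\begin{claim}\label{clm:rest}
Each $v\in R$ has expected cost at most $r/m$.
\end{claim}

\begin{proof}
If $t(v)$ in-neighbours of $v$ precede it, then $v$ costs nothing. So a heavy vertex has expected cost at most $t(v)/(\deg(v)+1)\leq r/m$.

Now let $v$ be ordinary. Fix a set $N$ of exactly $d$ in-neighbours of $v$, and put $X:=N\cup\{v\}$. We first find a vertex $u\in N$ which is fed from outside $X$. By (P3), one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Some $u\in N$ lies in a block $C$. Then $|C\cap X|\leq r-1$ by (P2), so $|C\sm X|\geq d-r+1\geq cd$.
\item Some $u\in N$ is heavy. Then $|N(u)\sm X|\geq\deg(u)-m\geq c\,t(u)\,d$ by~\eqref{eq:heavy}.
\item Some ordinary $u\in N$ has fewer than $d-d/(16r)$ in-neighbours in $N$. Then $|N(u)\sm X|\geq d/(16r)-1\geq d/(32r)=c\,t(u)\,d$.
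\end{enumerate}
In each case $u$ is as required. Let $\mathcal E$ be the event given by Claim~\ref{clm:race} for $X$ and $Z=\{u\}$.

The vertex $v$ can have positive cost only if it is among the first $r$ vertices of $X$, which has probability $r/(d+1)$. Let $\mathcal F$ be the event that $v$ is the $r$th vertex of $X$ and that $u$ comes after $v$. Then
\[
\mathbb P[\mathcal F]=\frac1{d+1}\cdot\frac{d+1-r}{d}\geq\frac1{2(d+1)},
\]
and $\mathcal F$ is independent of $\mathcal E$. If both events hold, then when $v$ is reached the set $A$ infects the $r-1$ predecessors of $v$ in $N$ and also $u$, so $v$ costs nothing. The expected cost of $v$ is thus at most $(r-p/2)/(d+1)$, which is at most $r/m$ by~\eqref{eq:large}.
\end{proof}

It remains to consider the blocks, for which we need the following deterministic statement.

\begin{claim}\label{clm:block}
Let $C$ be a block with $|C|<m$. Then there are a set $B\subseteq C$ of $r-1$ vertices and a set $Z$ of at most $r$ vertices, each fed from outside $C$, such that $B\cup Z$ infects $C$.
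\end{claim}

\begin{proof}
Every vertex $z\notin C$ is fed from outside $C$. This is clear if $z$ lies in another block, and if $z\in R$ then (P2) gives
\[
|N(z)\sm C|\geq t(z)d/r-t(z)\geq c\,t(z)\,d.
\]
Every heavy vertex of $C$ is also fed from outside $C$, by~\eqref{eq:heavy}.

Call a vertex of $C$ an \emph{entry} if it has an in-neighbour outside $C$, and let $F$ be the set of vertices of $C$ which are not entries. Vertices of $F$ have in-degree less than $m$, so they are all ordinary.

Suppose first that some hub $x$ of $C$ is an entry. Let $Z$ consist of one in-neighbour of $x$ outside $C$. Using Claim~\ref{clm:core}(i), let $B$ consist of $r-1$ hubs which are in-neighbours of $x$. Then $B\cup Z$ infects $x$, and the $r$ hubs in $B\cup\{x\}$ infect $C$ by (P1).

We may therefore assume that all hubs of $C$ lie in $F$. As a hub then has at least $d$ in-neighbours in $C$, we have $|C|=d+j$ for some $j$ with $1\leq j<g$. By the minimality of $g$ in~\eqref{eq:m},
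\begin{equation}\label{eq:j}
\binom{j+1}{2}\leq d-r+1.
\end{equation}

Since $D$ is strongly connected and $C\neq V$, there is a directed path from a vertex outside $C$ to a hub $b$ of $C$. Let $x_1$ be the last entry on this path, so that all later vertices of the path lie in $F$. Within $D[F\cup\{x_1\}]$, the vertex $x_1$ reaches $b$, and so by Claim~\ref{clm:core}(i) it reaches at least $d/2\geq j$ vertices. A breadth-first search from $x_1$ therefore gives distinct vertices $x_1,\dots,x_j$ such that, for each $i\geq2$, the vertex $x_i$ lies in $F$ and has an in-neighbour in $\{x_1,\dots,x_{i-1}\}$. Put $K:=C\sm\{x_1,\dots,x_j\}$, so that $|K|=d$, and define
\[
a_1:=|N(x_1)\sm C|,\qquad a_i:=|N(x_i)\cap\{x_1,\dots,x_{i-1}\}|\quad\text{for }2\leq i\leq j.
\]
Each $a_i$ is at least one.

For every $i\in\{1,\dots,j\}$, the vertex $x_i$ has at most $a_i+j-i$ in-neighbours outside $K$. Since $\deg(x_i)\geq d=|K|$, it follows that
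\[
|K\sm N(x_i)|\leq(a_i-1)+(j-i+1).
\]
Choose $M_i\subseteq K\sm N(x_i)$ with $|M_i|\leq j-i+1$ which contains all but at most $a_i-1$ vertices of $K\sm N(x_i)$. By~\eqref{eq:j} the sets $M_i$ cover at most $d-r+1$ vertices, so we can choose a set $B$ of $r-1$ vertices of $K$ which avoids all of them. Then
\begin{equation}\label{eq:B}
|N(x_i)\cap B|\geq(r-1)-(a_i-1)=r-a_i\qquad\text{for }1\leq i\leq j.
\end{equation}
If $x_1$ is heavy, let $Z:=\{x_1\}$. Otherwise let $Z$ consist of $\min\{a_1,r\}$ in-neighbours of $x_1$ outside $C$. Either way, all vertices of $Z$ are fed from outside $C$.

By~\eqref{eq:B}, the set $B\cup Z$ infects $x_1$, and then $x_2,\dots,x_j$ in turn. So it infects the set $S:=B\cup\{x_1,\dots,x_j\}$, which has $j+r-1$ vertices. A vertex of $F\sm S$ has all of its in-neighbours in $C$, and at most $|C|-|S|-1=d-r$ of them lie outside $S$. It thus has at least $r$ in-neighbours in $S$. Hence $B\cup Z$ infects $F$, which contains all the hubs, and so it infects $C$ by (P1).
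\end{proof}

By (P1), every block $C$ costs at most $r$, and this is at most $r|C|/m$ if $|C|\geq m$. If $|C|<m$, take $B$ and $Z$ from Claim~\ref{clm:block}, and apply Claim~\ref{clm:race} with $X=C$, noting that $m\leq2d$. With probability at least $p$, the set $A$ already infects $Z$ when the scan reaches $C$, and then $C$ costs at most $|B|=r-1$. By~\eqref{eq:large} and (P1), the expected cost of $C$ is therefore at most
\[
r-p\leq rd/m\leq r|C|/m.
\]
Together with Claim~\ref{clm:rest}, this shows that the final set $A$ has expected size at most $rn/m$. So some order gives a contagious set of at most this size.
\end{proof}

Theorem~\ref{thm:const} is the special case of Lemma~\ref{lem:main} in which every vertex is ordinary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=\lfloor1/\rho\rfloor$ and $d:=k+1$, so that $m=m(2,d)$. Choose $\rho_0\leq1/2$ small enough that $\rho<\rho_0$ implies both that $m\leq4k/3$ and that $d$ is large enough for Lemma~\ref{lem:main} with $r=2$.

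If every threshold is one, then $h_\rho(D)=1$. Otherwise let $(D',t')$ be given by Proposition~\ref{prop:rewire}, and recall that it satisfies~\eqref{eq:rewired}. A vertex with $t'(v)=2$ has $\deg_{D'}(v)\geq k+1=d$, so it is ordinary. A vertex with $t'(v)\geq3$ has
\[
\deg_{D'}(v)\geq(t'(v)-1)k\geq\tfrac23\,t'(v)\,k\geq t'(v)\,m/2,
\]
so it is heavy. Since $D'$ is strongly connected, Lemma~\ref{lem:main} gives $h_\rho(D)\leq h_{t'}(D')\leq\max\{2,2n/m\}$.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

No bound of the form~\eqref{eq:CL} holds for weakly connected digraphs. To see this, take many disjoint $2$-cycles and send an arc from each of them to one further vertex; every $2$-cycle must then meet every contagious set. Parallel arcs must also be excluded. Take pairs $\{a_i,b_i\}$, each joined by more than $1/\rho$ arcs in both directions, and add the arcs $b_ia_{i+1}$ cyclically. The result is strongly connected, but if arcs are counted with multiplicity then every contagious set meets every pair.

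Some restriction on $\rho$ is needed in Theorem~\ref{thm:main}. The complete digraph of order $n$ has $h_\rho=\lceil\rho(n-1)\rceil$, so the conclusion fails for large $n$ whenever $\rho>2/m$. This is the case for $\rho=1/2$, where $m=5$, and for $\rho=1/3$, where $m=7$. Our proof gives a very small value of $\rho_0$, which we have not tried to optimise. The lower bound in~\eqref{eq:f}, on the other hand, holds for every $\rho$.

\begin{qu}
Does the conclusion of Theorem~\ref{thm:main} hold for every $\rho\leq1/4$?
\end{qu}

Finally, Garbe, McDowell and Mycroft~\cite{GMM} asked whether the constant in~\eqref{eq:GMM} can be replaced by $1+\varepsilon$ when $\rho$ is small and the graph is large. Observation~\ref{obs:lower} shows that for digraphs no constant smaller than $2$ will do. Our construction uses arcs which go in one direction only, but it also relies on complete subdigraphs, and so contains many $2$-cycles. It would be interesting to know whether these are essential.

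\begin{qu}
Given $\varepsilon>0$, is it true that for all sufficiently small $\rho$, every strongly connected digraph $D$ of order $n$ with no $2$-cycles satisfies
\[
h_\rho(D)\leq\max\{1,\ (1+\varepsilon)\rho n\}\,?
\]
\end{qu}

\begin{thebibliography}{99}

\bibitem{ABW} E. Ackerman, O. Ben-Zwi and G. Wolfovitz, Combinatorial model and bounds for target set selection, \emph{Theoret. Comput. Sci.} 411 (2010), 4017--4022.

\bibitem{CLR} J. Chalupa, P. L. Leath and G. R. Reich, Bootstrap percolation on a Bethe lattice, \emph{J. Phys. C} 12 (1979), L31--L35.

\bibitem{Ch} C.-L. Chang, Triggering cascades on undirected connected graphs, \emph{Inform. Process. Lett.} 111 (2011), 973--978.

\bibitem{CL} C.-L. Chang and Y.-D. Lyuu, Triggering cascades on strongly connected directed graphs, \emph{Theoret. Comput. Sci.} 593 (2015), 62--69.

\bibitem{CM} J.-O. Choi and C. McDevitt, Minimum contagious sets in trees with degree-proportional thresholds, arXiv:2610.35745 (2026).

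\bibitem{ER} S. Ehard and D. Rautenbach, On the extremal graphs for degenerate subsets, dynamic monopolies, and partial incentives, arXiv:1804.02259 (2018).

\bibitem{GMM} F. Garbe, A. McDowell and R. Mycroft, Contagious sets in a degree-proportional bootstrap percolation process, \emph{Random Structures Algorithms} 53 (2018), 638--651.

\bibitem{GR} M. Gentner and D. Rautenbach, Dynamic monopolies for degree proportional thresholds in connected graphs of girth at least five and trees, \emph{Theoret. Comput. Sci.} 667 (2017), 93--100.

\bibitem{Gr} M. Granovetter, Threshold models of collective behavior, \emph{Amer. J. Sociol.} 83 (1978), 1420--1443.

\bibitem{KKT} D. Kempe, J. Kleinberg and \'E. Tardos, Maximizing the spread of influence through a social network, \emph{Proc. 9th ACM SIGKDD} (2003), 137--146.

\bibitem{KSZ} K. Khoshkhah, H. Soltani and M. Zaker, Dynamic monopolies in directed graphs: the spread of unilateral influence in social networks, arXiv:1212.3682 (2012).

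\bibitem{Mo} S. Morris, Contagion, \emph{Rev. Econom. Stud.} 67 (2000), 57--78.

\bibitem{Re} D. Reichman, New bounds for contagious sets, \emph{Discrete Math.} 312 (2012), 1812--1814.

\end{thebibliography}

\end{document}
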